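\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathcal C}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[A Combinatorial Interpretation of All the Super Catalan Numbers]
{A Combinatorial Interpretation\\ of All the Super Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super Catalan numbers $T(m,n)=\frac12(2m)!\,(2n)!/m!\,n!\,(m+n)!$ have
known combinatorial interpretations when $m$, $n$, or $|m-n|$ is at most $4$.
We give one for all $m$ and $n$, by walks on periodic Christoffel words, and
extend it to Gessel's super ballot numbers. We deduce that for every $m\ge1$,
$T(m,n)$ counts $m$-tuples of Dyck paths whose heights differ by at most $1$,
with explicit multiplicities. The case $m=2$ is a theorem of Gessel and Xin.
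\end{abstract}
\maketitle

\section{Introduction}

The Catalan numbers $C_n=(2n)!/n!\,(n+1)!$ form the row $m=1$ of the array
\begin{equation}
T(m,n)=\frac12\;\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!}.
\end{equation}
The integrality of $2T(m,n)$ goes back to Catalan \cite{catalan}. Gessel
\cite{gessel} introduced the name ``super Catalan numbers'' and asked what
they count. He proved the recurrence
\[T(m,m+p)=\sum_k 2^{p-2k}\binom p{2k}T(m,k),\]
from which one can build, by recursion on $m$ and $n$, a set of size $T(m,n)$.
The problem is to describe such a set directly.

Gessel and Xin \cite{GX} proved that for $n\ge1$ there are $T(2,n)$ pairs of
Dyck paths of total semilength $n$ whose heights differ by at most $1$, and
they found a more complicated interpretation of $T(3,n)$. Schaeffer
\cite{schaeffer} and Pippenger and Schleich \cite{PS} interpreted $T(2,n)$ by
trees. The work closest to ours is that of Gheorghiciuc and Orelowitz
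\cite{GO}. Writing $G_n(m,k)$ for the number of $m$-tuples of Dyck paths of
total semilength $n$ whose heights differ by at most $k$, they proved that
\begin{align*}
T(3,n)&=G_n(3,1)+2G_{n-1}(3,0),\\
T(4,n)&=G_n(4,1)+10G_{n-1}(4,0)+4G_{n-2}(5,0),
\end{align*}
and showed that the pattern fails for $m=5$, where their formula has a negative
term. Chen and Wang \cite{CW} treated $T(m,m+s)$ for $s\le4$. For general $m$
and $n$ there are interpretations by signed sets of paths, due to Georgiadis,
Munemasa, and Tanaka \cite{GMT} and to Allen and Gheorghiciuc \cite{AG}. The
problem without signs is still listed as open in \cite{ST}. Here are the last
row covered by \cite{GO} and the next two:
\[
\begin{array}{c|rrrrrrrrr}
m\backslash n&0&1&2&3&4&5&6&7&8\\ \hline
4&35&14&14&20&35&70&154&364&910\\
5&126&42&36&45&70&126&252&546&1260\\
6&462&132&99&110&154&252&462&924&1980
\end{array}
\]

In this paper we give an interpretation, with no signs or weights, for all $m$
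and $n$. We define a single set of walks, which we call \emph{crossings}. A
crossing reads a periodic Christoffel word in the letters $a$ and $b$ from left
to right, and it may jump back over the square of any Christoffel word. The
definition does not involve $m$ or $n$. Our main result,
Theorem~\ref{t-main}, is that $T(m,n)$ counts the crossings that read $b$
exactly $2m$ times and $a$ exactly $2n+1$ times.

Allowing one more kind of jump gives an interpretation
(Theorem~\ref{t-ballot}) of the numbers
\begin{equation}\label{e-V}
V(r,k,n)=\frac{(2r+k+1)!\,(2n+k)!}{r!\,k!\,n!\,(r+k+n+1)!},
\end{equation}
which are, up to indexing, the super ballot numbers of \cite{gessel}. In
Section~\ref{s-dyck} we return to Dyck paths and extend the theorem of Gessel
and Xin to every $m$.

Our proofs use generating functions and are not bijective. The main step is to
evaluate a sum over a binary tree by means of a relation between each vertex
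and its children. We take this idea from Bowditch's proof \cite{bowditch} of
McShane's identity.

\section{The Main Theorem}

All words in this paper are in the letters $a$ and $b$. A \emph{factor} of a
word is a run of consecutive letters, at a specified place in the word. We draw
a word $w$ as a path, with a step $(1,0)$ for each $a$ and a step $(1,1)$ for
each $b$. If $w$ has length $|w|=N>0$ and contains $q$ letters $b$, then its
\emph{vector} is $\vec w=(N,q)$ and its \emph{slope} is $\sigma(w)=q/N$.

For a fraction $q/N\in[0,1]$ in lowest terms, the \emph{Christoffel word} of
slope $q/N$ is the word whose path has the points $(k,\lfloor kq/N\rfloor)$,
$0\le k\le N$. Thus the slopes $0$, $1$, $1/2$, and $2/5$ give $a$, $b$, $ab$,
and $aabab$. A Christoffel word is \emph{proper} if it is not a single letter.
The inner points of the path of a Christoffel word $w$ lie strictly below the
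chord joining its ends. So every shorter nonempty prefix of $w$ has slope less
than $\sigma(w)$, and every shorter nonempty suffix has slope greater than
$\sigma(w)$.

The \emph{Christoffel tree} is the infinite binary tree with root $(a,b)$ in
which the children of $(u,v)$ are $(u,uv)$ and $(uv,v)$. We use the following
standard fact \cite{BL,BdL}; see also \cite[Part I, Chapter 3]{BLRS}. For each
vertex $(u,v)$ the words $u$, $v$, and $uv$ are Christoffel words, and each
proper Christoffel word $w$ equals $uv$ for exactly one vertex $(u,v)$. We call
$w=u\cdot v$ the \emph{standard factorization} of $w$. For example,
$aabab=aab\cdot ab$.

By a \emph{square} we always mean a factor $ff$ in which $f$ is a Christoffel
word. A \emph{walk} on a finite or infinite word is a finite sequence of
positions in the word, in which each move either advances to the next position
or jumps from the last letter of a square back to the first letter of that
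square. The walk \emph{reads} the letter at each position of the sequence,
including the first and the last.

A \emph{tower} is a sequence $(w_0,w_1,\dots,w_s)$, $s\ge0$, of proper
Christoffel words such that for $1\le i\le s$, the word $w_i$ occurs as a
factor of $w_{i-1}$ a positive even number of times. Let $w_i=u_i\cdot v_i$ be
the standard factorization. The \emph{core} of the tower is the factor of $w_0$
that remains after we do the following for $i=1,\dots,s$ in turn:
\begin{quote}
if $w_i$ is a prefix of $w_{i-1}$, delete $u_i$ from the front;\\
if $w_i$ is a suffix of $w_{i-1}$, delete $v_i$ from the back.
\end{quote}
We shall see in Lemma~\ref{l-core} that exactly one of the two cases applies
and that the deletions are always possible. For example, for the tower
$(aababaababab,\ aabab,\ ab)$ we delete $aab$ from the front and $b$ from the
back, so the core is $abaababa$.

A \emph{crossing} is a tower together with a walk on the two-way infinite word
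$\cdots w_0w_0w_0\cdots$ from the first letter of the core to the last letter
of the core, where the core is taken in one fixed copy of $w_0$. The walk is
allowed to leave the core on either side.

We give a walk or a word the weight $x^iy^j$ if it reads or contains $i$
letters $a$ and $j$ letters $b$. The main theorem follows from two lemmas. The
first is proved in the next section.

\begin{lem}\label{l-main}
Let $A=\sqrt{1-4x^2}$ and $B=\sqrt{1-4y^2}$. The generating function for
crossings is
\[\frac{xy}{1+AB}\left(\frac{1+2x}{A}+\frac{1+2y}{B}\right).\]
\end{lem}

The second lemma has an extra variable $\mu$, which we shall need later.

\begin{lem}\label{l-V}
With $V(r,k,n)$ as in \eqref{e-V},
\[\sum_{r,k,n\ge0}V(r,k,n)\,\eta^r\mu^k\xi^n
=\frac{2}{\sqrt{1-4\eta}\,\bigl(1-2\mu+\sqrt{1-4\xi}\sqrt{1-4\eta}\,\bigr)}.\]
\end{lem}

\begin{proof}
Since $(1-2\mu)^2-(1-4\xi)(1-4\eta)=4(\xi+\eta-4\xi\eta-\mu+\mu^2)$, we must
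show that
\begin{equation}\label{e-kernel}
(\xi+\eta-4\xi\eta-\mu+\mu^2)\sum V(r,k,n)\,\eta^r\mu^k\xi^n
=\frac{1-2\mu}{2\sqrt{1-4\eta}}-\frac{\sqrt{1-4\xi}}2.
\end{equation}
The coefficient of $\eta^r\mu^k\xi^n$ on the left is
\begin{multline}\label{e-five}
V(r,k,n-1)+V(r-1,k,n)-4V(r-1,k,n-1)\\
-V(r,k-1,n)+V(r,k-2,n),
\end{multline}
where a term with a negative argument is $0$. Put $i=2n+k$, $j=2r+k$, and
$N=r+k+n$. If $i\ge2$ and $j\ge1$, then \eqref{e-five} is
$(j-1)!\,(i-2)!/r!\,k!\,n!\,N!$ times
\[j(j+1)n+i(i-1)r-4rnN-j(i-1)k+k(k-1)N,\]
and this polynomial in $r,k,n$ is identically zero. The other monomials are
$1$, $\xi^n$ $(n\ge1)$, $\eta^r$ $(r\ge1)$, and $\eta^r\mu$ $(r\ge0)$. For
these \eqref{e-five} equals, respectively,
\[0,\qquad C_{n-1},\qquad \frac12\binom{2r}r,\qquad
\binom{2r}{r-1}-\binom{2r+1}r=-\binom{2r}r,\]
in agreement with the right side of \eqref{e-kernel}.
\end{proof}

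We shall also use the symmetrized numbers
\begin{equation}\label{e-S}
S(r,k,n)=\frac{V(r,k,n)+V(n,k,r)}2=\frac{(2r+k)!\,(2n+k)!}{r!\,k!\,n!\,(r+k+n)!}.
\end{equation}

\begin{thm}\label{t-main}
For $m\ge1$ and $n\ge0$, the number $T(m,n)$ counts crossings that read $2m$
letters $b$ and $2n+1$ letters $a$. For $m,n\ge0$, the number
\[2T(m,n)=\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!}\]
counts crossings that read $2m+1$ letters $b$ and $2n+1$ letters $a$.
\end{thm}

\begin{proof}
The series $A$ and $B$ are even. So by Lemma~\ref{l-V} with $\mu=0$, the part
of the series in Lemma~\ref{l-main} that is odd in $x$ and even in $y$ is
\[\frac{2xy^2}{B(1+AB)}=\sum_{r,n\ge0}V(r,0,n)\,x^{2n+1}y^{2r+2},\]
and the part that is odd in both variables is
\[\frac{xy}{1+AB}\left(\frac1A+\frac1B\right)
=\sum_{m,n\ge0}S(m,0,n)\,x^{2n+1}y^{2m+1}.\]
Finally, $V(m-1,0,n)=T(m,n)$ and $S(m,0,n)=2T(m,n)$.
\end{proof}

For example, the $T(2,2)=3$ crossings that read four $b$'s and five $a$'s are
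as follows:
\[
\begin{array}{l|l|l}
\text{tower}&\text{core}&\text{jumps}\\ \hline
(aabab)&aabab&\text{one, over }abab\\
(aabababab)&aabababab&\text{none}\\
(aababaababab,\ aabab)&abaababab&\text{none}
\end{array}
\]

For $m=1$ we recover Dyck paths. Take the tower consisting of the single word
$a^{h+1}ba^hb$. A crossing that reads only two $b$'s can jump only over $aa$,
and such a jump is one step to the left. Label the first run of $a$'s
$0,1,\dots,h$ and the second run $h-1,\dots,1,0$. The labels that the walk
reads are the levels of the points of a Dyck path of height $h$, and the first
$b$ marks its last highest point.

\section{An Algebraic Proof and the Super Ballot Numbers}

We prove a refinement of Lemma~\ref{l-main}. An \emph{extended} walk or
crossing is defined as before, except that it may also jump from the second
letter of a factor $ab$ back to the first. We call this a \emph{short jump} and
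give it an additional weight $z$. Setting $z=0$ recovers ordinary crossings.

We begin with three lemmas on words. The first is elementary, and is related to
the fact that Christoffel words are Lyndon words \cite{BL,BdL}. A factor
\emph{straddles} a cut in a word if it has letters on both sides of the cut.

\begin{lem}\label{l-cut}
\textup{(i)} If $w=u\cdot v$ is a standard factorization, then the only
Christoffel factor of $w$ that straddles the cut is $w$.

\textup{(ii)} If $(u,v)$ is a vertex of the Christoffel tree, then the only
square that straddles the cut in $u\cdot uv$ is the initial $uu$, and the only
square that straddles the cut in $uv\cdot v$ is the final $vv$.

\textup{(iii)} Let $f_1,\dots,f_r$ be Christoffel words with weakly decreasing
slopes. No Christoffel factor of $f_1\cdot f_2\cdots f_r$ straddles any of the
$r-1$ cuts, and the only squares that do so are the factors $f_if_{i+1}$ with
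$f_i=f_{i+1}$.
\end{lem}

\begin{proof}
By induction, $\det(\vec u,\vec v)=1$ at each vertex $(u,v)$. Hence for any
nonempty word $f$,
\begin{equation}\label{e-cone}
\sigma(u)\le\sigma(f)\le\sigma(v)\quad\Longrightarrow\quad
\vec f=i\vec u+j\vec v\ \text{ for some integers }i,j\ge0.
\end{equation}

(i) Call $\det(P,\vec w)$ the depth of a point $P$. The ends of the path of $w$
have depth $0$, its other lattice points have positive integer depth, and the
cut has depth $1$. If a Christoffel factor $f$ straddles the cut, then the
chord of $f$ passes strictly above the cut, so it contains a point of depth
less than $1$. Thus one end of $f$ has depth $0$, and $f$ is a prefix or a
suffix of $w$. If $f$ is a prefix, then $\sigma(u)<\sigma(f)\le\sigma(w)$, and
\eqref{e-cone} for the vertex $(u,w)$ gives $|f|\ge|w|$. If $f$ is a suffix,
then $\sigma(w)\le\sigma(f)<\sigma(v)$, and we use $(w,v)$ in the same way.

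(ii) Suppose that $ff$ straddles the cut of a standard factorization
$u'\cdot v'$. By (i) neither half straddles it, so $f$ is a suffix of $u'$ and
a prefix of $v'$. Then $\sigma(u')\le\sigma(f)\le\sigma(v')$ and
$|f|\le\min(|u'|,|v'|)$. By \eqref{e-cone}, $f$ is the shorter of $u'$ and
$v'$.

(iii) The chords of $f_1,\dots,f_r$ form the graph of a concave function. The
path lies weakly below this graph, and hence so does the chord of any factor.
The cuts lie on the graph, so no chord passes strictly above a cut. This proves
the first statement. If $ff$ straddles the $i$th cut, it follows that $f$ is a
suffix of $f_i$ and a prefix of $f_{i+1}$. Then
$\sigma(f_i)\le\sigma(f)\le\sigma(f_{i+1})\le\sigma(f_i)$, so $f_i=f=f_{i+1}$.
\end{proof}

For a vertex $(u,v)$, let $\Ch(u,v)$ be the set of words $u'v'$ with $(u',v')$
in the subtree rooted at $(u,v)$. With $w=uv$ we have the disjoint union
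\begin{equation}\label{e-union}
\Ch(u,v)=\Ch(u,w)\cup\{w\}\cup\Ch(w,v).
\end{equation}
The substitution $a\mapsto u$, $b\mapsto v$ maps the whole tree onto this
subtree. So each word of $\Ch(u,v)$ is divided into \emph{blocks} $u$ and $v$.
The first block is $u$, the last is $v$, and the numbers of blocks of the two
kinds are relatively prime.

\begin{lem}\label{l-occur}
Let $w=u\cdot v$ and $w'=u'\cdot v'$ be standard factorizations with $w\ne w'$.

\textup{(i)} The word $w$ occurs in $w'$ if and only if $w'$ is in $\Ch(u,w)$
or $\Ch(w,v)$, and then its occurrences are exactly the blocks $w$ of $w'$.

\textup{(ii)} Suppose that $w$ occurs at least twice in $w'$. If
$w'\in\Ch(w,v)$, then each of $u'$ and $v'$ begins with $w$ and ends with $v$.
If $w'\in\Ch(u,w)$, then each of them begins with $u$ and ends with $w$.
\end{lem}

\begin{proof}
(i) Split $w'$ by its standard factorization, split the two pieces in the same
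way, and continue down to single letters. By Lemma~\ref{l-cut}(i), the pieces
that arise are all the Christoffel factors of $w'$. Each piece other than $w'$
is a letter or the product of the two words at an ancestor of $(u',v')$. This
proves the ``only if'' part. Conversely, let $w'$ be in $\Ch(u,w)$ or
$\Ch(w,v)$. The substitution that defines the blocks preserves standard
factorizations. So every block is a piece, and any other piece either contains
blocks of both kinds or lies strictly inside a block. In the first case it is
longer than $w$, and in the second case it is shorter.

(ii) If $w'\in\Ch(w,v)$, then $(u',v')$ is the image under $a\mapsto w$,
$b\mapsto v$ of a vertex $(f,g)$ with at least two $a$'s in $fg$. The only
vertices having the word $b$ as an entry are the $(ab^k,b)$, so neither $f$ nor
$g$ is $b$, and both begin with $a$. Thus $u'$ and $v'$ begin with $w$. They
end with $v$ because both kinds of block do. The other case is the same, using
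the fact that only the vertices $(a,a^kb)$ have $a$ as an entry.
\end{proof}

\begin{lem}\label{l-core}
Let $(w_0,\dots,w_s)$ be a tower. For $i\ge1$, $w_i$ is a prefix or a suffix of
$w_{i-1}$, but not both. The core is well defined, and its length is at least
$|w_s|$ and at least $|w_0|/3$. Moreover,
\begin{equation}\label{e-slopes}
\sigma(u_s)<\dots<\sigma(u_0)<\sigma(w_0)<\sigma(v_0)<\dots<\sigma(v_s).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{l-occur}, $w_i$ is a prefix of $w_{i-1}$ if
$w_{i-1}\in\Ch(w_i,v_i)$, and otherwise it is a suffix. Comparing slopes shows
that it is not both. Lemma~\ref{l-occur}(ii) also shows that $u_i$ is a shorter
prefix of $u_{i-1}$ and $v_i$ is a shorter suffix of $v_{i-1}$, which gives
\eqref{e-slopes}.

We claim that after $i$ deletions the remaining word has a prefix and a suffix
that do not overlap, each equal to $u_i$ or $v_i$. Call them its end pieces.
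The claim holds for $i=0$; assume it for $i-1$. If $w_i$ is a prefix of
$w_{i-1}$, then by Lemma~\ref{l-occur}(ii) the front piece begins with $u_iv_i$
and the back piece ends with $v_i$. So $u_i$ can be deleted, and these two
copies of $v_i$ are the new end pieces. If $w_i$ is a suffix, then the front
piece begins with $u_i$ and the back piece ends with $u_iv_i$, and after
deleting $v_i$ we take the two copies of $u_i$. This proves the claim.

The bounds on the length are clear if $s=0$. If $s\ge1$, divide $w_0$ into
blocks as a word of $\Ch(u_1,w_1)$ or $\Ch(w_1,v_1)$. The end pieces are
nested, so all the deletions take place in the first and last blocks. Exactly
one of these two blocks is $w_1$, and the other is shorter. Since $w_0$ has at
least two blocks $w_1$, the core contains a block $w_1$, and fewer than
$2|w_1|$ letters are deleted. Both bounds follow.
\end{proof}

A crossing reads every letter of its core. So by Lemma~\ref{l-core} there are
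only finitely many extended crossings that read a given number of letters.

We now count the walks for a fixed tower. We work in the integral domain
$\mathbb Q[z][[x,y]][x^{-1},y^{-1}]$. The \emph{order} of a series is the least
total degree in $x$ and $y$ of any of its terms. For a finite word $f$, define
two matrices with rows and columns indexed by the positions of $f$. The matrix
$\Lambda$ is diagonal, with entry $1/x$ at each $a$ and $1/y$ at each $b$. The
entry $J_{PQ}$ of $J$ is $1$ if $P\to Q$ is an advance or a jump over a square,
$z$ if it is a short jump, and $0$ otherwise. Let
\[D(f)=\det(\Lambda-J),\]
with $D(f)=1$ if $f$ is empty.

Since a walk advances only one position at a time, a cycle with no repeated
position must run through an interval from left to right and then return by one
jump. Expanding the determinant, we find that $D(f)$ is a sum over all sets of
disjoint factors of $f$, each a square or $ab$. Each chosen square contributes
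a factor $-1$, each chosen $ab$ contributes $-z$, and each uncovered letter
contributes $1/x$ or $1/y$. In particular, if $\wt(f)$ is the weight of $f$,
then $\wt(f)D(f)$ is a power series with constant term $1$. So $D(f)$ is
invertible and has order $-|f|$. For nonempty $f$ the same is true of
\[\Delta_f=D(f)\sqrt{1-4/D(f)^2}.\]
We have $D(a)=1/x$, $D(b)=1/y$, and $D(ab)=1/xy-z$. By parts (i) and (ii) of
Lemma~\ref{l-cut}, at each vertex $(u,v)$ we have
\begin{equation}\label{e-trace}
D(uuv)=D(u)D(uv)-D(v),\qquad D(uvv)=D(uv)D(v)-D(u).
\end{equation}
These are the relations satisfied by traces of products in $SL_2$, which Cohn
\cite{cohn} used in the study of Markoff forms. They say that $D$ is a
generalized Markoff map in the sense of \cite{bowditch,TWZ}.

\begin{lem}\label{l-tower}
Let $d_1,\dots,d_s$ be the words deleted in forming the core of the tower
$(w_0,\dots,w_s)$. The generating function for the extended crossings with this
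tower is
\[\frac{D(d_1)\cdots D(d_s)}{\Delta_{w_0}}.\]
\end{lem}

\begin{proof}
We use the transfer-matrix method \cite[Section 4.7]{EC1}. Let $f=f'\pi f''$ be
a finite word, and let $P$ and $Q$ be the first and last positions of $\pi$.
The generating function for extended walks on $f$ from $P$ to $Q$ is the
$(P,Q)$ entry of
\[\Lambda^{-1}+\Lambda^{-1}J\Lambda^{-1}+\cdots=(\Lambda-J)^{-1}.\]
Deleting row $Q$ and column $P$ of $\Lambda-J$ leaves a block lower triangular
matrix. Its diagonal blocks are the matrix for $f'$, a triangular matrix of
size $Q-P$ with diagonal entries $-1$, and the matrix for $f''$. By Cramer's
rule the generating function is $D(f')D(f'')/D(f)$.

Now write $w=w_0=\alpha\pi\beta$, where $\pi$ is the core, and take
$f'=w^K\alpha$ and $f''=\beta w^K$. The word $\alpha$ is the product of the
deleted $u_i$ in order of increasing $i$, and $\beta$ is the product of the
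deleted $v_i$ in order of decreasing $i$. By \eqref{e-slopes} and
Lemma~\ref{l-cut}(iii),
\[\frac{D(f')D(f'')}{D(f)}=D(d_1)\cdots D(d_s)\,\frac{D(w^K)^2}{D(w^{2K+1})}.\]
Lemma~\ref{l-cut}(iii) also gives $D(w^K)=D(w)D(w^{K-1})-D(w^{K-2})$ for
$K\ge2$. Let $\lambda=2/(D(w)+\Delta_w)$, which has order $|w|$. Then
$\lambda^{-1}+\lambda=D(w)$ and $\lambda^{-1}-\lambda=\Delta_w$, so
$D(w^K)=(\lambda^{-K-1}-\lambda^{K+1})/\Delta_w$ and
\[\frac{D(w^K)^2}{D(w^{2K+1})}
=\frac1{\Delta_w}\,\frac{1-\lambda^{2K+2}}{1+\lambda^{2K+2}}.\]
Letting $K\to\infty$ completes the proof.
\end{proof}

It remains to sum over towers. Fix a vertex $(u,v)$. A word of $\Ch(u,v)$ has
\emph{type} $ij$, where $i,j\in\{0,1\}$, if its numbers of blocks $u$ and $v$
are congruent to $i$ and $j$ modulo $2$. Type $00$ does not occur. Let
$F_{ij}(u,v)$ be the generating function for extended crossings in which the
last word $w_s$ of the tower is a word of $\Ch(u,v)$ of type $ij$. Put
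\[w=uv,\qquad X=D(u),\qquad Y=D(v),\qquad W=D(w),\qquad Z=XY-W.\]

\begin{lem}\label{l-rec}
At each vertex $(u,v)$,
\begin{align}
F_{10}(u,v)&=F_{10}(u,w)+F_{11}(w,v),\label{e-r1}\\
F_{01}(u,v)&=F_{11}(u,w)+F_{01}(w,v),\label{e-r2}\\
F_{11}(u,v)&=F_{01}(u,w)+F_{10}(w,v)\label{e-r3}\\
&\qquad+\frac1{\Delta_w}+YF_{10}(u,w)+XF_{01}(w,v).\notag
\end{align}
\end{lem}

\begin{proof}
We classify the last word of the tower by \eqref{e-union}. A word with $i$
blocks $u$ and $j$ blocks $w$ has $i+j$ blocks $u$ and $j$ blocks $v$. A word
with $i$ blocks $w$ and $j$ blocks $v$ has $i$ blocks $u$ and $i+j$ blocks $v$.
This accounts for the first two terms in each equation.

The remaining towers end with $w$, which has type $11$. By Lemma~\ref{l-tower},
the tower $(w)$ contributes $1/\Delta_w$. Any other is obtained by appending
$w$ to a tower whose last word $w'$ contains $w$ a positive even number of
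times. By Lemma~\ref{l-occur}(i), this means that $w'$ has type $10$ in
$\Ch(u,w)$ or type $01$ in $\Ch(w,v)$. In the first case $w$ is a suffix of
$w'$ and the new deleted word is $v$, so by Lemma~\ref{l-tower} the generating
function is multiplied by $Y$. In the second case the new deleted word is $u$,
and the factor is $X$.
\end{proof}

\begin{thm}\label{t-sum}
At each vertex $(u,v)$,
\begin{gather*}
F_{10}=\frac2{\Delta_v(XY-2Z+\Delta_u\Delta_v)},\qquad
F_{01}=\frac2{\Delta_u(XY-2Z+\Delta_u\Delta_v)},\\
F_{11}=\tfrac12(XF_{01}+YF_{10}).
\end{gather*}
\end{thm}

\begin{proof}
Let $\Phi_{10}$, $\Phi_{01}$, and $\Phi_{11}$ be the series defined by these
formulas. They make sense because
$XY-2Z+\Delta_u\Delta_v=2W-XY+\Delta_u\Delta_v$ is $\wt(w)^{-1}$ times a power
series with constant term $2$. We first show that they satisfy
\eqref{e-r1}--\eqref{e-r3}.

By \eqref{e-trace}, the triple $(X,Y,Z)$ becomes $(X,W,Y)$ at the vertex
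$(u,w)$ and $(W,Y,X)$ at the vertex $(w,v)$. Therefore
\[\kappa=X^2+Y^2+Z^2-XYZ-4=X^2+Y^2+W^2-XYW-4\]
has the same value at every vertex. It is nonzero, since $(X,Y,Z)=(1/x,1/y,z)$
at the root. From $\Delta_u^2=X^2-4$ and $\Delta_v^2=Y^2-4$ we get
$(XY-2Z)^2-\Delta_u^2\Delta_v^2=4\kappa$, and hence
\begin{gather*}
2\kappa\Phi_{10}=\frac{XY-2Z}{\Delta_v}-\Delta_u,\qquad
2\kappa\Phi_{01}=\frac{XY-2Z}{\Delta_u}-\Delta_v,\\
2\kappa\Phi_{11}=\frac{2Y-XZ}{\Delta_u}+\frac{2X-YZ}{\Delta_v}.
\end{gather*}
With $\Phi$ in place of $F$, the right side of \eqref{e-r1} multiplied by
$2\kappa$ is
\[\frac{XW-2Y}{\Delta_w}-\Delta_u+\frac{2Y-XW}{\Delta_w}+\frac{2W-XY}{\Delta_v}
=2\kappa\Phi_{10}(u,v).\]
Equation \eqref{e-r2} is symmetric to this. The right side of \eqref{e-r3}
multiplied by $2\kappa$ is
\begin{multline*}
\left(\frac{XW-2Y}{\Delta_u}-\Delta_w\right)
+\left(\frac{YW-2X}{\Delta_v}-\Delta_w\right)+\frac{2\kappa}{\Delta_w}\\
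+Y\left(\frac{XW-2Y}{\Delta_w}-\Delta_u\right)
+X\left(\frac{YW-2X}{\Delta_w}-\Delta_v\right).
\end{multline*}
The terms involving $\Delta_w$ add up to
$2(\kappa+XYW-X^2-Y^2-W^2+4)/\Delta_w=0$. Those involving $\Delta_u$ add up to
\[\frac{XW-2Y-Y(X^2-4)}{\Delta_u}=\frac{2Y-XZ}{\Delta_u},\]
and similarly those involving $\Delta_v$ add up to $(2X-YZ)/\Delta_v$. The
total is $2\kappa\Phi_{11}(u,v)$, as required.

Thus the differences $E_{ij}=F_{ij}-\Phi_{ij}$ satisfy
\eqref{e-r1}--\eqref{e-r3} with the term $1/\Delta_w$ omitted. Let
\[\ell_{10}(u,v)=|u|+2|v|,\qquad \ell_{01}(u,v)=2|u|+|v|,\qquad
\ell_{11}(u,v)=|u|+|v|.\]
We show by induction on $e$ that for all $e\ge0$, at every vertex, each
$E_{ij}$ has order at least $\ell_{ij}+2e$. A word of type $ij$ has length at
least $\ell_{ij}$, so $F_{ij}$ has order at least $\ell_{ij}$ by
Lemma~\ref{l-core}. So does $\Phi_{ij}$, by its definition. This is the case
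$e=0$.

Assume the statement for $e$. Then $E_{01}(u,w)$ and $YE_{10}(u,w)$ have order
at least $|w|+2|u|+2e$, while $E_{10}(w,v)$ and $XE_{01}(w,v)$ have order at
least $|w|+2|v|+2e$. By \eqref{e-r3}, $E_{11}$ has order at least
$\ell_{11}+2e+2$ at every vertex. Since $\ell_{11}(w,v)=\ell_{10}(u,v)$ and
$\ell_{10}(u,w)\ge\ell_{10}(u,v)+2$, equation \eqref{e-r1} now shows that
$E_{10}$ has order at least $\ell_{10}+2e+2$. Equation \eqref{e-r2} does the
same for $E_{01}$. This completes the induction, so every $E_{ij}$ is $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-main}]
Every proper Christoffel word is in $\Ch(a,b)$, so we want
$F_{10}+F_{01}+F_{11}$ at the root, with $z=0$. There $X=1/x$, $Y=1/y$, $Z=0$,
$\Delta_a=A/x$, and $\Delta_b=B/y$. By Theorem~\ref{t-sum} the three terms are
\[\frac{2xy^2}{B(1+AB)},\qquad\frac{2x^2y}{A(1+AB)},\qquad
\frac{xy}{1+AB}\left(\frac1A+\frac1B\right).\qedhere\]
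\end{proof}

At an arbitrary vertex, put
\[\xi=X^{-2},\qquad\eta=Y^{-2},\qquad\mu=\frac Z{XY}=1-\frac W{XY}.\]
These are power series of positive order. So Theorem~\ref{t-sum},
Lemma~\ref{l-V}, and \eqref{e-S} give
\begin{equation}\label{e-expand}
\begin{gathered}
F_{10}=\frac1{XY^2}\sum V(r,k,n)\,\eta^r\mu^k\xi^n,\qquad
F_{01}=\frac1{X^2Y}\sum V(n,k,r)\,\eta^r\mu^k\xi^n,\\
F_{11}=\frac1{XY}\sum S(r,k,n)\,\eta^r\mu^k\xi^n.
\end{gathered}
\end{equation}

\begin{thm}\label{t-ballot}
Let $r,k,n\ge0$, and consider the extended crossings that make $k$ short jumps
and read $2n+k+1$ letters $a$. The super ballot number $V(r,k,n)$ counts those
that read $2r+k+2$ letters $b$, and $S(r,k,n)$ counts those that read $2r+k+1$
letters $b$.
\end{thm}

\begin{proof}
Apply \eqref{e-expand} at the root, where $\xi=x^2$, $\eta=y^2$, and $\mu=xyz$.
For a monomial $x^iy^jz^k$ of $F_{10}$, $F_{01}$, or $F_{11}$, the pair
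$(i-k,j-k)$ is congruent modulo $2$ to $(1,0)$, $(0,1)$, or $(1,1)$,
respectively. So the three series have no monomial in common, and we may read
off the coefficients of their sum from $F_{10}$ and $F_{11}$.
\end{proof}

\section{A Dyck path interpretation for $T(m,n)$}\label{s-dyck}

We now connect crossings with the theorem of Gessel and Xin. A \emph{Dyck path}
of semilength $n$ is a path with steps $(1,1)$ and $(1,-1)$ from $(0,0)$ to
$(2n,0)$ that stays weakly above the horizontal axis, and its \emph{height} is
its largest ordinate. Its returns to the axis divide it into \emph{arches}. Let
us call a Dyck path \emph{late} if it is empty or its last arch is higher than
all its other arches.

Give a Dyck path of semilength $n$ the weight $t^n$. Let $H_h$ and $L_h$ be the
generating functions for Dyck paths and late Dyck paths of height exactly $h$.
Define polynomials $p_h=p_h(t)$ by $p_{-1}=0$, $p_0=1$, and
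$p_{h+1}=p_h-tp_{h-1}$. The generating function for Dyck paths of height at
most $h$ is $p_h/p_{h+1}$; see \cite[Section 4]{GX}. By induction
$p_h^2-p_{h-1}p_{h+1}=t^h$. Removing the last arch of a late path shows that
$L_h=(p_{h-1}/p_h)\,tH_{h-1}$ for $h\ge1$. Thus for $h\ge0$,
\begin{equation}\label{e-HL}
H_h=\frac{t^h}{p_hp_{h+1}},\qquad L_h=\frac{t^h}{p_h^2}.
\end{equation}

\begin{thm}\label{t-dyck}
For $m\ge1$,
\begin{equation}\label{e-dyck}
\sum_{n=0}^\infty T(m,n)\,t^n
=\sum_{h=0}^\infty\ \sum_{i+j+k=m-1}S(i,k,j)\,L_h^{\,i}\,H_h^{k+1}L_{h+1}^{\,j}.
\end{equation}
That is, $T(m,n)$ is the number of ways to choose integers $h,i,j,k\ge0$ with
$i+j+k=m-1$, one of $S(i,k,j)$ colors, and an $m$-tuple of Dyck paths of total
semilength $n$ in which the first $i$ paths are late of height $h$, the next
$k+1$ have height $h$, and the last $j$ are late of height $h+1$.
\end{thm}

The colors do not depend on $n$ or $h$, and Theorem~\ref{t-ballot} provides an
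explicit set of them.

\begin{proof}
Set $z=0$ and $t=x^2$. By \eqref{e-expand},
\[F_{10}(a,b)=x\sum_{m\ge1,\ n\ge0}T(m,n)\,t^ny^{2m}.\]
On the other hand, the order of $F_{10}(a,a^hb)$ tends to infinity with $h$, so
iterating \eqref{e-r1} gives
\[F_{10}(a,b)=\sum_{h=0}^\infty F_{11}(a^{h+1}b,\,a^hb).\]
By \eqref{e-trace} and induction, $D(a^hb)=p_h/x^hy$. At the vertex
$(a^{h+1}b,a^hb)$ we have $Z=D(a)=1/x$, so by \eqref{e-HL},
\[\xi=y^2L_{h+1},\qquad\eta=y^2L_h,\qquad\mu=y^2H_h,\qquad\frac1{XY}=xy^2H_h.\]
Substituting these into the formula for $F_{11}$ in \eqref{e-expand} and taking
the coefficient of $y^{2m}$ gives \eqref{e-dyck}.
\end{proof}

Write $H$, $L$, and $M$ for $H_h$, $L_h$, and $L_{h+1}$. For $m=2$ the inner
sum in \eqref{e-dyck} is $H(H+2L+2M)$. From \eqref{e-HL} and the recurrence for
$p_h$ we get $L_{h+1}(H_h+H_{h+1})=H_hH_{h+1}$, so
\[\sum_{n=0}^\infty T(2,n)\,t^n=2+\sum_{h=0}^\infty(H_h^2+2H_hH_{h+1}).\]
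The sum on the right counts pairs of Dyck paths whose heights differ by at most
$1$, and we recover the main theorem of \cite{GX}. For $m=3$ the inner sum is
\[H^3+3H^2(L+M)+H(6L^2+2LM+6M^2).\]
For $m=5$, where the formula of \cite{GO} has a negative term, it is
\begin{multline*}
H^5+5H^4(L+M)+H^3(15L^2+12LM+15M^2)\\
+H^2(35L^3+15L^2M+15LM^2+35M^3)\\
+H(70L^4+10L^3M+6L^2M^2+10LM^3+70M^4).
\end{multline*}
At $h=0$ we have $H=L=1$ and $M=t$, and this becomes
$126+42t+36t^2+45t^3+70t^4$, in agreement with the table in the introduction.

\end{document}
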